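\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\textup{\textsc{Opt}}}
\newcommand{\rs}{\bar\rho}
\newcommand{\rz}{\bar\rho_{01}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\title{Short Proofs for Speed-Robust Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In speed-robust scheduling, jobs are packed into $m$ bags before the speeds of $m$ machines are known, and every bag must then run on a single machine. Eberle, Hoeksma, Megow, N\"olke, Schewior, and Simon showed that, for infinitesimal jobs, the unavoidable loss in makespan is exactly a factor of $m^m/(m^m-(m-1)^m)\le e/(e-1)$. We obtain both directions of this theorem from one formula, which gives the robustness factor of an arbitrary list of bag sizes. We also give short proofs of their other four headline bounds. For speeds in $\{0,1\}$, a line drawn between a concave and a convex function yields the optimal factor for infinitesimal jobs and, after rounding, the factor $4/3$ for equal-size jobs. For general speeds, we prove $2-1/m$ for arbitrary jobs and, in place of their $1.8$ for equal-size jobs, the later bound $1.6$ of Mina\v{r}\'ik and Sgall. No proof relies on a computer.
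\end{abstract}

\section{Introduction}

Online, stochastic, and robust scheduling usually place the uncertainty in the jobs. A smaller body of work places it in the machines. It addresses situations in which work has to be bundled before anyone knows what hardware will be available, as happens on a shared cluster.

The \emph{speed-robust scheduling} problem of Eberle et al.~\cite{E} models this in two stages. First, an algorithm sees the jobs and a number $m$, and it partitions the jobs into $m$ possibly empty \emph{bags}. The \emph{size} of a bag is its total processing time. Then speeds $s_1,\dots,s_m\ge0$, not all zero, are revealed, and the bags are assigned to the machines in the best possible way. A machine of speed $s_i$ with load $x$ finishes at time $x/s_i$; a machine of speed $0$ has \emph{failed} and can take no load. Let $\Opt$ be the least makespan when jobs may be assigned individually. The algorithm is \emph{$\rho$-robust} if its makespan never exceeds $\rho\cdot\Opt$, and the least such $\rho$ is its \emph{robustness factor}.

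As in~\cite{E}, arbitrary jobs are called \emph{rocks}, equal-size jobs \emph{bricks}, and infinitesimal jobs \emph{sand}. Sand can be divided at will, so a volume $P$ of it has $\Opt=P/\sum_i s_i$.

Stein and Zhong~\cite{SZ} began the study of speeds in $\{0,1\}$ and proved the lower bounds that~\cite{E} later matched. For general speeds, Mina\v{r}\'ik and Sgall~\cite{MS} simplified the analysis of sand; theirs is the simplest earlier proof we know. They also lowered the bound for bricks from $1.8$ to $1.6$, using a computer for part of the proof. Jones and Carlsson~\cite{JC} solved a related problem on integer partitions, in which the bags must fill the machines exactly. Buchem, Megow, and Weber~\cite{BMW} treat total completion time. They report that Yu and Tan~\cite{YT} found a simpler optimal algorithm for bricks with speeds in $\{0,1\}$. We could not consult~\cite{YT}, so we compare our proof of that case with~\cite{E} only.

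\subsection*{Our Contribution}

Define
\[
\rs(m)=\frac{m^m}{m^m-(m-1)^m},
\qquad
\rz(m)=\max_{t\in\mathbb Z,\ 0\le t\le m/2}\ \Bigl(\frac{t}{m-t}+\frac{m-2t}{m}\Bigr)^{-1}.
\]
The central theorem of~\cite{E} is statement (a) below. That paper announces four further bounds, and we prove all five from scratch, for every $m\ge1$.
\begin{enumerate}
\item[(a)] For sand, the best factor of a deterministic algorithm is $\rs(m)\le e/(e-1)$.
\item[(b)] For sand and speeds in $\{0,1\}$, the best factor is $\rz(m)\le(1+\sqrt2)/2$, with or without randomization.
\item[(c)] For rocks, Longest Processing Time first (LPT) is $(2-1/m)$-robust.
\item[(d)] For bricks, there is a $1.8$-robust algorithm. We prove the stronger bound $1.6$ of~\cite{MS}.
\item[(e)] For bricks and speeds in $\{0,1\}$, there is a $4/3$-robust algorithm. This is optimal for $m\ge3$.
\end{enumerate}

The proofs of (a) in~\cite{E} and~\cite{MS} begin by writing down the optimal bag sizes. They build $m$ speed configurations from these sizes, and they prove the lower bound by comparing an arbitrary solution with the optimal one at a critical index. We instead read the adversary's speeds off the algorithm's own bags. This shows that the sufficient condition for robustness in~\cite{MS} is also necessary. The auxiliary sequence, its summation identity, and the comparison are then no longer needed, and the optimal sizes appear as the equality case of a one-step recursion. Table~\ref{tab} lists the simplifications for the other statements. Borrowed ideas are credited where they are used.

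\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
& Earlier proof & Proof given here\\
\midrule
(a) & Greedy upper bound and a separate adversary construction~\cite{MS} & One exact formula (Theorem~\ref{thm:a})\\
\addlinespace
(b) & Five bounds on a step length, with $m=3,4,5$ treated apart~\cite{E} & One separating line (Theorem~\ref{thm:b})\\
\addlinespace
(c) & Estimate of the remaining capacity~\cite{E} & Same strategy, shorter estimate (Theorem~\ref{thm:c})\\
\addlinespace
(d) & Two algorithms for $1.8$~\cite{E}; three regimes, one checked by computer, for $1.6$~\cite{MS} & One weighting argument for all $n$ and $m$ (Theorem~\ref{thm:d})\\
\addlinespace
(e) & Five regimes, one solved by integer programming~\cite{E} & The line from (b), then threshold rounding (Theorem~\ref{thm:e})\\
\bottomrule
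\end{tabularx}
\caption{The five statements and their proofs.}\label{tab}
\end{table}

\section{Speed-Robust Scheduling with Infinitesimal Jobs}

\subsection{General Speeds}\label{sec:sand}

Given bag sizes $a_1\ge\dots\ge a_m\ge0$, put $A_k=a_1+\dots+a_k$, $A_0=0$, and
\[
R_k=A_{k-1}+ma_k=A_k+(m-1)a_k .
\]
Suppose that each machine has a \emph{capacity}, that is, an upper limit on its load. We use the following observation from~\cite{MS}.
\begin{equation}\label{eq:fit}
\begin{minipage}{0.8\textwidth}\itshape
If the capacities sum to at least $R_k$, and bags $1,\dots,k-1$ have been placed within them, then bag $k$ fits on some machine.
\end{minipage}
\end{equation}
Indeed, the $m$ machines together still have room for $ma_k$.

\begin{lemma}\label{lem:formula}
For sand of volume $1$, the robustness factor of the bags is exactly $R=\max_k R_k$.
\end{lemma}
\begin{proof}
Scale the speeds to sum to $1$, so that $\Opt=1$, and give machine $i$ capacity $Rs_i$. By~\eqref{eq:fit}, all bags can be placed. Hence the factor is at most $R$.

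Conversely, fix $k$ with $a_k>0$; the other indices have $R_k\le1$. Choose the speeds $(A_k,a_k,\dots,a_k)$, for which $\Opt=1/R_k$. Either bags $1,\dots,k$ all run on the first machine, or one of them runs at speed $a_k$. In both cases the makespan is at least $1=R_k\cdot\Opt$.
\end{proof}

\begin{theorem}\label{thm:a}
For sand, the best robustness factor of a deterministic algorithm is $\rs(m)\le e/(e-1)$.
\end{theorem}
\begin{proof}
Let the volume be $1$ and put $q=1-1/m$, so that $\rs(m)=1/(1-q^m)$ and $q^m\le1/e$. The inequality $R_k\le R$ is equivalent to
\[
R-A_k\ \ge\ q\,(R-A_{k-1}).
\]
Applying it for $k=1,\dots,m$ gives $R-1\ge q^mR$, that is, $R\ge\rs(m)$. The sizes $a_k=\rs(m)\,q^{k-1}/m$ attain this bound: they have $A_k=\rs(m)(1-q^k)$, so $A_m=1$ and $R_k=\rs(m)$ for every $k$.
\end{proof}

The optimal sizes, and the idea of playing one fast machine against $m-1$ equally slow ones, are due to~\cite{E}.

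\subsection{Speeds in \texorpdfstring{$\{0,1\}$}{\{0,1\}}}

From now on we may specify bag sizes whose sum exceeds the volume of the jobs. Some bags are then underfilled, which can only help.

Suppose that $t\le m/2$ machines fail. The \emph{$t$-folding}~\cite{SZ,E} puts bags $i$ and $2t+1-i$ on a common machine for $i=1,\dots,t$, and gives each remaining bag a machine of its own. It uses $m-t$ machines. If single bags have size at most $B$ and pairs have size at most $g(t)$, then the total size is at most $t\,g(t)+(m-2t)B$. The next lemma shows that, for convex $g$, nothing else limits the total size, even when all $t$ must be served at once. The shape of the solution, a truncated arithmetic progression with each term used twice, comes from~\cite{E}. We avoid computing its slope.

\begin{lemma}\label{lem:fold}
Let $h=\floor{m/2}$ and $B,V\ge0$. Let $g$ be a convex function on $[0,m/2]$ with
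\begin{equation}\label{eq:vol}
t\,g(t)+(m-2t)B\ \ge\ V\qquad\text{for }t=0,\dots,h .
\end{equation}
Then there are sizes $y_1,\dots,y_m\in[0,B]$ of sum at least $V$ whose $t$-folding has makespan at most $\max\{B,g(t)\}$ for every $t=0,\dots,h$.
\end{lemma}
\begin{proof}
For $m=1$ take $y_1=B$. Otherwise let $f(t)=2B-(mB-V)/t$ for $t>0$. By~\eqref{eq:vol} we have $mB\ge V$, so $f$ is concave and non-decreasing, and $f(t)\le g(t)$ for $t=1,\dots,h$. Interpolating $f$ and $g$ linearly between these integers gives a concave function lying below a convex one. Hence some affine function $\ell$ satisfies
\[
f(t)\le\ell(t)\le g(t)\qquad\text{for }t=1,\dots,h .
\]
We may take $\ell$ non-decreasing, since otherwise the constant $\ell(h)$ also works.

For $r=1,\dots,h$, let $x_r=\ell(2r-1)/2$, and let both $y_{2r-1}$ and $y_{2r}$ be the point of $[0,B]$ nearest to $x_r$. If $m$ is odd, let $y_m=B$.

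Two bags that share a machine in the $t$-folding come from $x_r$ and $x_{t+1-r}$ for some $r$, and $x_r+x_{t+1-r}=\ell(t)\le g(t)$. If both numbers are non-negative, the load is at most $g(t)$. Otherwise one of the two bags is empty, and the load is at most $B$.

It remains to bound the total size. The indices with $x_r<B$ are $1,\dots,t$ for some $t\le h$. If $t=0$, the total is $mB\ge V$. Otherwise it is at least
\[
2(x_1+\dots+x_t)+(m-2t)B\ =\ t\,\ell(t)+(m-2t)B\ \ge\ t\,f(t)+(m-2t)B\ =\ V.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:b}
For sand and speeds in $\{0,1\}$, there is a deterministic $\rz(m)$-robust algorithm. No algorithm does better, even a randomized one against an oblivious adversary. Moreover, $\rz(m)\le(1+\sqrt2)/2$.
\end{theorem}
\begin{proof}
Let the volume be $m$, so that $\Opt=m/(m-t)$ when $t$ machines fail. By definition, $\rz(m)$ is the least $\rho$ such that
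\begin{equation}\label{eq:rho}
t\cdot\frac{\rho m}{m-t}+(m-2t)\rho\ \ge\ m\qquad\text{for all integers }0\le t\le m/2 .
\end{equation}
For this $\rho$, apply Lemma~\ref{lem:fold} with $B=\rho$, $V=m$, and $g(t)=\rho m/(m-t)\ge B$. The resulting bags achieve the ratio $\rho$ whenever $k\ge m/2$ machines work. For $k<m/2$, argue by downward induction as in~\cite{SZ}: merge the machines of a schedule for $2k$ machines in pairs. This at most doubles the makespan, while $\Opt$ doubles exactly.

The lower bound is the argument of~\cite{SZ,E}. Let $C_t$ be the best makespan of the given bags when $t\le m/2$ machines fail, so that $C_0$ is the largest bag size. Some best assignment gives each of the $m-t$ machines at least one of the $m$ bags. Then at least $m-2t$ machines hold exactly one bag, whence $tC_t+(m-2t)C_0\ge m$. Taking expectations shows that every $\rho$-robust algorithm satisfies~\eqref{eq:rho}.

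Finally, with $x=1-t/m$ we have $\frac t{m-t}+\frac{m-2t}m=\frac1x+2x-2\ge2\sqrt2-2=\frac2{1+\sqrt2}$.
\end{proof}

\section{Speed-Robust Scheduling with Discrete Jobs}

LPT~\cite{G} takes the jobs from largest to smallest and adds each to a currently smallest bag. We keep the second-stage strategy of~\cite{E} and analyze it with~\eqref{eq:fit}.

\begin{theorem}\label{thm:c}
LPT is $(2-\frac1m)$-robust.
\end{theorem}
\begin{proof}
Use the notation of Section~\ref{sec:sand} and let $P=A_m$. Scale the speeds so that $\Opt=1$, and give machine $i$ capacity $(2-\frac1m)s_i$. The capacities sum to at least $(2-\frac1m)P$.

A bag with two or more jobs has size at most $2a_m$: before its last job arrived it was a smallest bag, and that job is no larger than its first. So every bag larger than $2a_m$ is a single job. Place these bags as an optimal schedule does. For each remaining bag $k$, we have $a_k\le a_j$ if $j<k$, and $a_k\le2a_j$ if $j>k$. Hence
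\[
R_k=\sum_{j<k}(a_j+a_k)+a_k+\sum_{j>k}a_k\ \le\ 2P-a_k .
\]
Also $R_k\le P+(m-1)a_k$. Using the first bound if $a_k\ge P/m$ and the second otherwise, we get $R_k\le(2-\frac1m)P$. By~\eqref{eq:fit}, the remaining bags can be placed in order.
\end{proof}

\section{Speed-Robust Scheduling with Equal-Size Jobs}

In this section there are $n\ge1$ jobs of size $1$.

\subsection{General Speeds}

We analyze the algorithm of~\cite{MS}. Let $d(z)=\floor{3z/5}$. Start with $c_0=n$ \emph{coins} and, for $j=1,\dots,m$, set
\[
z_j=\ceil{c_{j-1}/m},\qquad c_j=c_{j-1}-z_j\ge0 .
\]
Bag $j$ \emph{costs} $z_j$ coins and has room for $z_j+d(z_j)\le\frac85z_j$ jobs. The difficulty is to show that all $n$ jobs fit into the bags. We reduce this to an inequality that involves neither $n$ nor $m$. Write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:num}
Let $u\ge1$ be an integer and $\gamma=u+d(u)$. Then $S:=\sum_{z>u}(\gamma-d(z))^+/z\le d(u)$.
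\end{lemma}
\begin{proof}
For $u=1,2,3,4$, the values of $d(u)$ are $0,1,1,2$, and the values of $S$ are
\[
0,\qquad \tfrac23+\tfrac14<1,\qquad \tfrac24+\tfrac15+\tfrac16<1,\qquad \tfrac35+\tfrac36+\tfrac27+\tfrac28+\tfrac19<2 .
\]
Let $u\ge5$, and put $\Gamma=\gamma+\frac25$, $U=u+\frac12$, and $W=\frac85U$. We have $\gamma-d(z)=\Gamma-\frac35z+r(z)$, where $r(1),r(2),\dots$ repeats the pattern $\frac15,-\frac15,\frac25,0,-\frac25$. Any run of consecutive values of $r$ sums to at most $\frac25$. The positive terms of $S$ form a run starting at $u+1$, so by partial summation $r$ contributes at most $\frac2{5(u+1)}\le\frac1{15}$ to $S$. The function $(\Gamma/x-\frac35)^+$ is convex, so its value at $z$ is at most its integral over $[z-\frac12,z+\frac12]$. Therefore
\[
S\ \le\ \frac1{15}+\int_U^{5\Gamma/3}\Bigl(\frac\Gamma x-\frac35\Bigr)\,dx
\ =\ \frac1{15}+\Gamma\ln\Bigl(\frac83\cdot\frac\Gamma W\Bigr)-\Gamma+\frac35U .
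\]
Using $\ln\frac83<0.981$, $\ln\frac\Gamma W\le\frac\Gamma W-1$, and $d(u)=\Gamma-U+\frac1{10}$, we obtain
\[
S-d(u)\ \le\ \frac1{15}+\frac{(W-\Gamma)^2}{W}-0.019\,\Gamma-\frac1{10}.
\]
Since $\gamma=\floor{8u/5}$, we have $0<W-\Gamma\le1.2$, $W\ge8.8$, and $\Gamma\ge8.4$. The right-hand side is thus at most $0.067+0.164-0.159-0.1<0$.
\end{proof}

\begin{theorem}\label{thm:d}
For bricks, there is a $1.6$-robust algorithm.
\end{theorem}
\begin{proof}
The second stage is as in~\cite{MS}. Give each machine one coin for each job it receives in an optimal schedule. When bag $j$ is to be placed, $c_{j-1}$ coins remain, so some machine has at least $z_j$ of them. That machine takes the bag and pays $z_j$ coins. Its final load is at most $\frac85$ times its load in the optimal schedule.

The bags have room for $n-c_m+\sum_jd(z_j)$ jobs, so it remains to show that $\sum_jd(z_j)\ge c_m$. We may assume $c_m>0$. Let $u=z_m\ge1$ and $\gamma=u+d(u)$, and note that $z_j\ge u$ for all $j$. Define
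\[
\psi(z)=1\quad\text{for }z\le u,\qquad \psi(z)=(\gamma-d(z))^+/z\quad\text{for }z\ge u .
\]
The two formulas agree at $u$, and $\psi$ is non-increasing. Give each number $x\in\{1,\dots,n\}$ the weight $\psi(\ceil{x/m})$. By Lemma~\ref{lem:num}, the total weight is at most $m(u+S)\le m\gamma$.

The $z_j$ numbers in $(c_j,c_{j-1}]$ satisfy $\ceil{x/m}\le z_j$, so together they weigh at least $z_j\psi(z_j)\ge\gamma-d(z_j)$. The numbers $1,\dots,c_m$ have weight $1$ each. Hence $\sum_{j=1}^m(\gamma-d(z_j))+c_m\le m\gamma$, as required.
\end{proof}

The lower bound $\rs(m)$ carries over to bricks, and thus to rocks. Let $m\ge2$. By Section~\ref{sec:sand}, some $k$ has $R_k\ge\rs(m)n$, and then $(m-1)a_k\ge(\rs(m)-1)n$. The speeds $(A_k,a_k,\dots,a_k)$ force a makespan of at least $1$. Rounding up the loads of the optimal schedule for sand gives $\Opt\le1/\rs(m)+1/a_k$, and $a_k\to\infty$ as $n\to\infty$.

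\subsection{Speeds in \texorpdfstring{$\{0,1\}$}{\{0,1\}}}

With $k$ working machines, the optimal makespan is $\Opt_k=\ceil{n/k}$. Put $\lambda=\Opt_m$. We apply Lemma~\ref{lem:fold} and round the sizes. Folding always pairs an odd index with an even one, so the standard threshold rounding for bipartite constraints, familiar from bipartite vertex cover, loses nothing.

\begin{lemma}\label{lem:round}
If $\lambda\ge3$, the jobs can be packed into $m$ bags of size at most $\frac43\lambda$ whose $t$-folding has makespan at most $\frac43\Opt_{m-t}$ for every $t\le m/2$.
\end{lemma}
\begin{proof}
Let $\mu=n/m$ and $D=\floor{\lambda/3}\ge1$. Since $3D-1<\mu\le3D+2$, we have $2D\le\mu\le5D$. Set
\[
B=\lambda+D=\floor{4\lambda/3},\qquad V=n,\qquad g(t)=\frac43\cdot\frac n{m-t}-\frac23 .
\]
To verify~\eqref{eq:vol}, write $\tau=t/m$. From $B\ge\mu+D$ and $D\ge1$ we get
\[
\frac{t\,g(t)+(m-2t)B-n}{m}\ \ge\ \frac{2\tau(3\tau-1)\,\mu+(3-8\tau)(1-\tau)\,D}{3(1-\tau)} .
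\]
The numerator is affine in $\mu$. It equals $D(20\tau^2-15\tau+3)$ at $\mu=2D$ and $D(38\tau^2-21\tau+3)$ at $\mu=5D$. Both quadratics have discriminant $-15$, so the numerator is positive.

Let $y_1,\dots,y_m$ be given by Lemma~\ref{lem:fold}. Every integer $L$ satisfies $\floor{4L/3}\ge(4L-2)/3$. Hence $\max\{B,g(t)\}$, which bounds the loads in the $t$-folding, is at most the integer $K_t=\floor{\frac43\Opt_{m-t}}$.

Choose $\theta$ uniformly from $[0,1)$ and put
\[
a_i=\floor{y_i+\theta}\quad\text{for odd }i,\qquad a_i=\ceil{y_i-\theta}\quad\text{for even }i .
\]
Each $a_i$ is $\floor{y_i}$ or $\ceil{y_i}$, so it lies in $[0,B]$, and its expectation is $y_i$. Fix a value of $\theta$ with $\sum_ia_i\ge n$. If $i+j=2t+1$, then $a_i+a_j<y_i+y_j+1\le K_t+1$, and so $a_i+a_j\le K_t$.
\end{proof}

\begin{theorem}\label{thm:e}
For bricks and speeds in $\{0,1\}$, there is a $\frac43$-robust algorithm. For $m\ge3$, no deterministic algorithm has a smaller factor.
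\end{theorem}
\begin{proof}
As in~\cite{E}, we may replace $m$ by $\ceil{n/\lambda}$, because further machines do not lower the optimum and can stay idle. Thus $n>(m-1)\lambda$. We also use Graham's list-scheduling bound~\cite{G}: as long as a non-empty bag is unassigned, the least loaded of $k$ machines has an integer load below $n/k$, hence a load of at most $\Opt_k-1$.

If $\lambda\le2$, use bags of at most $\lambda$ jobs. They are optimal for $k=m$. For $k<m$ we have $\Opt_k\ge\lambda+1$, and list scheduling gives a makespan of at most $\Opt_k-1+\lambda\le\frac43\Opt_k$.

If $\lambda\ge3$, use the bags of Lemma~\ref{lem:round}, which settle all $k\ge m/2$. We treat $k<m/2$ by downward induction. Let $L=\Opt_k$. Then $n>2k\lambda$, so $L>2\lambda$. Also $\Opt_{2k}\le(L+1)/2$, so by induction the bags fit on $2k$ machines with makespan at most $\frac23(L+1)$. It follows that at most $2k$ bags are larger than $(L+1)/3$. Put at most two of these on each of the $k$ machines, creating loads of at most $\frac83\lambda<\frac43L$. Add every other bag to a currently least loaded machine. That machine then has load at most $L-1+(L+1)/3<\frac43L$.

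The lower bound is the example of~\cite{SZ}, with $n=2m$. If some bag holds three or more jobs, the ratio is at least $\frac32$ when no machine fails. Otherwise every bag holds two jobs, and one failure forces makespan $4$, whereas $\Opt_{m-1}=3$.
\end{proof}

\section{Concluding Remarks}

The results reproved here are those of~\cite{E,SZ,MS}; our contribution lies in the arguments. We have not revisited the side results of~\cite{E}, such as those on balanced algorithms and on bricks with two, three, or six machines.

Section~\ref{sec:sand} never uses that the number of bags equals the number of machines. With $M\ge m$ bags, the recursion runs for $M$ steps and gives the optimal factor $1/(1-(1-1/m)^M)$, which recovers the generalization in~\cite{MS}. Our proofs do not narrow the gap between $e/(e-1)$ and $1.6$ for bricks, and they leave open whether rocks admit a constant factor below $2$.

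\begin{thebibliography}{9}

\bibitem{BMW}
M.~Buchem, N.~Megow, and M.~Weber.
Speed-robust scheduling for total completion time.
arXiv:2611.20795, 2026.

\bibitem{E}
F.~Eberle, R.~Hoeksma, N.~Megow, L.~N\"olke, K.~Schewior, and B.~Simon.
Speed-robust scheduling: sand, bricks, and rocks.
\emph{Mathematical Programming}, 197:1009--1048, 2023. arXiv:2011.05181.

\bibitem{G}
R.~L. Graham.
Bounds on multiprocessing timing anomalies.
\emph{SIAM Journal on Applied Mathematics}, 17(2):416--429, 1969.

\bibitem{JC}
B.~Jones and J.~G. Carlsson.
Minimum size generating partitions and their application to demand fulfillment optimization problems.
arXiv:1909.09363, 2019.

\bibitem{MS}
J.~Mina\v{r}\'ik and J.~Sgall.
Speed-robust scheduling revisited.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, pages 8:1--8:20, 2024. arXiv:2407.11670.

\bibitem{SZ}
C.~Stein and M.~Zhong.
Scheduling when you do not know the number of machines.
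\emph{ACM Transactions on Algorithms}, 16(1), 2020.

\bibitem{YT}
Yu and Tan.
Paper in the proceedings of \emph{COCOA 2024}, as cited in~\cite{BMW}.

\end{thebibliography}

\end{document}
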